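\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremann}{Theorem}
\renewcommand{\thetheoremann}{\Alph{theoremann}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lc}{\mathsf{lc}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\Disc}{\mathsf{Disc}}
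\newcommand{\Cpt}{\mathsf{Cpt}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Locally compact $K$-theory sees only surfaces]{Derived locally compact $K$-theory\\ sees only surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $K$-theory of Clausen's category of derived locally compact modules over any finitely generated commutative ring. Apart from a sum of $K$-theories of local fields, all of it comes from closed subschemes of dimension at most two. As a result, the $K$-theoretic Artin map cannot detect \'etale cohomology in degrees $\geq4$. The conjectured higher-dimensional duality between finite generation and local compactness fails for every category whose objects have an underlying bounded complex of locally compact groups.
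\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime. Over a ring of $S$-integers containing $\frac1p$, finitely generated modules and locally compact modules have Anderson dual $K(1)$-local $K$-theories, once real vector spaces are divided out. This is a theorem of Braunling \cite{Br23}, building on \cite{BM20,Cl17}. He conjectures the same for regular arithmetic schemes of any dimension, with \emph{derived} locally compact modules. Over a ring $R$ these form Clausen's category
\[
\lc_R:=\Fun_{\Z}(\Perf(R),\mathsf D^b(\mathsf{LCA})).
\]
Clausen chose the derived category with higher dimensions in mind \cite[\S3]{Cl17}. He constructed an Artin map from $K(\lc_R)$ to a dual of the Selmer $K$-theory of $R$, and asked to what extent it is an equivalence for schemes essentially of finite type over $\Z$.

We compute $K(\lc_R)$ for every finitely generated ring. The answer is incompatible with any such duality, for the following reason:
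\[
\text{derived locally compact modules}\quad\leftrightarrow\quad\text{surfaces and local fields.}
\]
A \emph{place} $v$ of $R$ is an isomorphism class of homomorphisms $\varphi_v\colon R\to L_v$ to a local field, possibly archimedean, whose image is unbounded and generates a dense subfield. Put $\dim v:=\dim(R/\ker\varphi_v)\geq1$. Since $L_v$ is a locally compact $R$-module, there is a map $K(L_v)\to K(\lc_R)$.

\begin{theoremann}[Only surfaces]\label{thmA}
For every finitely generated commutative ring $R$, the natural map
\[
\colim_{\dim R/I\leq2}K(\lc_{R/I})\ \oplus\bigoplus_{\dim v\geq3}K(L_v)\longrightarrow K(\lc_R)
\]
is an equivalence.
\end{theoremann}

This comes from a more precise statement. Write $\md_{\leq d}R$ for the finitely generated modules of dimension $\leq d$. Completion at the places at infinity of curves defines
\[
W(R):=\cofib\Big(K(\md_{\leq1}R)\longrightarrow\bigoplus_{\dim v=1}K(L_v)\Big).
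\]

\begin{theoremann}\label{thmB}
For every finitely generated commutative ring $R$ there is a fiber sequence
\[
W(R)\oplus\bigoplus_{\dim v\geq2}K(L_v)\longrightarrow K(\lc_R)\longrightarrow\bigoplus_{E\in\mathcal E(R)}K(\Delta_E).
\]
Each $\Delta_E$ is a division algebra of finite dimension over the function field of an integral two-dimensional closed subscheme of $\Spec R$. The map $\bigoplus_{\dim v\geq2}K(L_v)\to K(\lc_R)$ has a retraction which vanishes on $W(R)$.
\end{theoremann}

The set $\mathcal E(R)$ indexes the non-algebraic simple sheaves at infinity on these surfaces, see \S\ref{sectFiber}. If $R$ is a ring of $S$-integers with $S$ finite, only $W(R)$ remains, and we get the spectrum that \cite{Br23} finds for underived modules.

We turn to duality. Write $k_*(-):=\pi_*(L_{K(1)}K(-)/p)$, and let $\lc^\circ_R$ be the quotient of $\lc_R$ by the objects whose underlying complex consists of real vector spaces. The \'etale descent spectral sequence gives $k_*(R)$ a filtration $\Fil^i$ by cohomological degree. By a \emph{natural pairing} we mean a family of maps $\alpha_R$ from $k_*(\lc_R)$, or $k_*(\lc_R^\circ)$, to the linear dual of $k_*(R)$ which is functorial in $R$ (Def.~\ref{defPairing}). Clausen's Artin map is one, and so is any pairing obtained from a trace map as in \cite{Br23}.

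\begin{theoremann}[Failure of duality]\label{thmC}
Let $R$ be a finitely generated $\Z[\frac1p]$-algebra. Let $\sC$ be any small stable $\infty$-category with an exact functor to $\lc_R$ or $\lc^\circ_R$.
\begin{enumerate}
\item For every natural pairing, all functionals in the image of $\alpha_R$ vanish on $\Fil^4k_*(R)$. This subgroup is non-zero for the regular three-dimensional rings
\[
\Z[\tfrac1{p\ell}][x^{\pm1},y^{\pm1}]\qquad\text{and}\qquad\FF_\ell[x^{\pm1},y^{\pm1},z^{\pm1}]\qquad(\ell\neq p\text{ prime}).
\]
For these rings, no natural pairing makes $k_*(\sC)$ dual to $k_*(R)$.
\item If $\dim R\geq2$ and the essential image of $\sC$ contains the non-archimedean fields $L_v$, then $k_0(\sC)$ is uncountable. In particular, $L_{K(1)}K(\sC)$ is not equivalent to any shift of the Anderson dual $I_{\Z_p}L_{K(1)}K(R)$.
\end{enumerate}
\end{theoremann}

A functor to $\lc_R$ just says that the objects of $\sC$ have an underlying complex of locally compact groups on which $R$ acts. So Braunling's conjecture is false if ``derived locally compact'' has this meaning, and (1) shows that discarding modules cannot repair it. For fields, Clausen's question has the following answer. Recall that the Kronecker dimension of a finitely generated field is the dimension of a model of finite type over $\Z$; it is $\leq1$ exactly for finite and global fields.

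\begin{theoremann}\label{thmD}
Let $F$ be a finitely generated field of characteristic $\neq p$ and Kronecker dimension $d$. Clausen's Artin map $k_a(\lc_F)\to\Hom(k_{-a}(F),\FF_p)$ is not injective for $a=1$ if $d\geq2$. It is not surjective for $a=-d-1$ if $d\geq3$.
\end{theoremann}

The closest earlier work is \cite{Br25}. There Braunling proves the duality for smooth \emph{proper} schemes over $S$-integers. He also shows that \emph{underived} locally compact modules on varieties over number fields have far too large a $K$-theory, because of points over local fields. Theorem~\ref{thmC}(2) says that this excess survives in the derived category. The obstruction in Theorem~\ref{thmC}(1) goes in the opposite direction, and appears to be new.

Our method owes much to Efimov \cite{Ef17}. Over a field, he describes the formal punctured neighbourhood of infinity by modules in a Calkin category, and he finds non-algebraizable line bundles at infinity of the affine plane. The algebraization step follows the Lefschetz theory of \cite{SGA2,HM68,Ra75}. Gluing formal to archimedean data is familiar from Bost--Charles \cite{BC22}.

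We do not classify the $\Delta_E$, and we do not decide whether natural pairings can detect $\Fil^3$. Our results say nothing about theories whose objects have no underlying locally compact complex, such as those built from iterated Tate or Calkin categories (cf.\ \cite{Ef25}).

The argument has four parts.
\begin{enumerate}
\item In \S\ref{sectLC} we express $K(\lc_R)$ through coherent sheaves on a punctured neighbourhood of infinity which includes the archimedean place.
\item In \S\ref{sectAlg} we show that such a sheaf has algebraic support in dimension two, and is generically algebraic in dimension at least three.
\item In \S\ref{sectFiber} we filter by dimension and obtain Theorems~\ref{thmA} and~\ref{thmB}.
\item In \S\ref{sectDual} we compare with \'etale cohomology and obtain Theorems~\ref{thmC} and~\ref{thmD}.
\end{enumerate}

\section{Philosophy}

This section is motivation only. A locally compact module consists of a discrete part and a compact part. Each is invisible to $K$-theory, so only the way they are glued matters. For $\FF_\ell((1/x))$ over $\FF_\ell[x]$, the gluing takes place in the formal neighbourhood of the point at infinity. In general, the gluing datum is a coherent sheaf on the formal neighbourhood of the hyperplane at infinity, and the algebraic sheaves contribute zero.

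A hyperplane is ample. Lefschetz theorems therefore force formal sheaves of large dimension to be algebraic, and these cancel. What is left lives in dimension one and two.

There is a parallel in operator theory. Operators commuting up to trace class detect only low-dimensional homology of their joint essential spectrum \cite{HH75,DV81}. The coordinates on a locally compact module give operators commuting up to finite rank, and Theorem~\ref{thmA} is an algebraic counterpart of that restriction.

\section{Setting the stage}

\subsection{Conventions}
Rings are commutative, except for division algebras. The dimension of a prime $\fp\subset R$ is $\dim R/\fp$, and $\kappa(\fp)$ is its residue field. We write $K$ for connective $K$-theory unless stated otherwise; the difference to the non-connective theory disappears $K(1)$-locally.

We use Quillen's localization and d\'evissage theorems \cite{Qu73} freely. In particular, an abelian category of finite length has $K$-theory $\bigoplus_EK(\End E)$, where $E$ runs through its simple objects. We also use the theorem of the heart: a stable category with a bounded $t$-structure has the same $K$-theory as its heart \cite{Ba15}, and its negative $K$-groups vanish if the heart is noetherian \cite{AGH19}.

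\subsection{Locally compact groups}
Let $\mathsf{LCA}$ be the exact category of second countable locally compact abelian groups. Any other infinite cardinal bound works in the same way. Put $\lc:=\mathsf D^b(\mathsf{LCA})$ and $\T:=\R/\Z$. We regard $\lc$ as a full subcategory of the derived category of condensed abelian groups \cite[Cor.~4.9]{CS19}. It is stable under truncation, because kernels exist in $\mathsf{LCA}$. Hence $\lc_R$ has a bounded $t$-structure, whose heart consists of the $R$-modules in the heart of $\lc$. For a discrete group $N$ one has
\begin{equation}\label{eqHom}
\RHom\Big(\prod_I\T,N\Big)=\bigoplus_IN[-1],\qquad\RHom\Big(\prod_I\T,\R\Big)=0,
\end{equation}
see \cite[Thm.~4.3]{CS19} and \cite{HS07}.

Let $\Disc,\Cpt\subset\lc$ be the stable subcategories generated by the discrete, resp.\ compact groups. Pontryagin duality exchanges them. Let $\CG$ be generated by $\Cpt$ and $\R$; it contains $\Z$. By Eq.~\ref{eqHom}, every $C\in\CG$ sits in a functorial fiber sequence
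\begin{equation}\label{eqCG}
C_c\longrightarrow C\longrightarrow V,\qquad C_c\in\Cpt,\quad V\in\Perf(\R).
\end{equation}
The structure theorem for locally compact abelian groups shows that $\Disc$ and $\CG$ generate $\lc$.

\subsection{Sheaves at infinity}
Fix a presentation $R=P/J$ with $P=\Z[x_1,\dots,x_n]$ and $n\geq1$. Let $Y=\mathbf P^n_\Z=\operatorname{Proj}\Z[t,X_1,\dots,X_n]$, where $x_i=X_i/t$, and let $D=\{t=0\}$. Write $\widehat Y$ and $\widehat Y_\R$ for the formal completions of $Y$ and $Y_\R$ along $D$. They are covered by formal spectra of regular rings
\[
\Z[y_1,\dots,y_{n-1}][[\tau]],\qquad\text{resp.}\qquad\R[y_1,\dots,y_{n-1}][[\tau]].
\]
The second ring is flat over the first, by the local criterion for flatness.

Let $\sA$ be the category of triples $E=(\cF,\cV,\phi)$, where $\cF\in\Coh(\widehat Y)$, $\cV\in\Coh(Y_\R)$, and $\phi\colon\cF_\R\cong\widehat\cV$ is an isomorphism on $\widehat Y_\R$. We usually omit $\phi$. Both gluing functors are flat base changes. So $\sA$ is noetherian abelian, and kernels, cokernels, twists, $\sHom$ and $\sExt^i$ are formed componentwise. There is an exact functor $\Coh(Y)\to\sA$, $G\mapsto(\widehat G,G_\R)$. It identifies $\Coh_D(Y)$ with the objects killed by a power of $t$.

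\begin{definition}
Put $\sB:=\sA/\Coh_D(Y)$. This is a $P$-linear abelian category. We write $M\mapsto M_\infty$ for the induced exact functor $\md P\to\sB$, and $\sB_R$ for the full subcategory of objects killed by $J$. A \emph{model} of an object of $\sB$ is a $t$-torsion-free representative in $\sA$.
\end{definition}

\subsection{Dimension}
The \emph{dimension} of $(\cF,\cV)$ is $n+1-c$, where $c$ is the least codimension of the support of $\cF$ or $\cV$. For $\cF$, this is measured in the spectra of the rings above. The dimension of an object of $\sB$ is that of any model. We have $\dim M_\infty=\dim M$ if $\dim M\geq1$, and $M_\infty=0$ otherwise. The objects of dimension $\leq d$ form a Serre subcategory $\sB_{\leq d}$. The quotient $\sB^{(d)}:=\sB_{\leq d}/\sB_{\leq d-1}$ has finite length, as one sees by adding up lengths at the finitely many generic points. We use the same notation for $\sB_R$.

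An object of dimension $d$ is \emph{pure} if it has no non-zero subobject of smaller dimension. For $E$ of dimension $d$, put $c=n+1-d$ and $E^\vee:=\sExt^c(E,\omega)$, where $\omega=\cO(-n-1)$. The usual facts about modules over regular rings apply componentwise (cf.\ \cite[\S1.1]{HL10}):
\begin{itemize}
\item $E^\vee$ is pure of dimension $d$, and its components satisfy Serre's condition $S_2$;
\item the kernel and cokernel of $E\to E^{\vee\vee}$ have dimension $<d$.
\end{itemize}
Thus $E$ is pure exactly when it embeds in $E^{\vee\vee}$. It follows that purity can be checked componentwise, and that $(P/\fp)_\infty$ is pure for every prime $\fp$ of positive dimension.

\begin{lemma}\label{lemPlaces}
The category $\sB_{\leq1}$ has finite length. Its simple objects correspond to the places $v$ of $P$. The object attached to $v$ has endomorphism ring $L_v$, and $P$ acts on it through $\varphi_v$.
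\end{lemma}

\begin{proof}
In a model of dimension $\leq1$, the sheaf $\cV$ has finite length and is supported off $D$, while $\cF/t$ is finite. So $\sB_{\leq1}$ is the direct sum of the categories of finite length modules over $P\otimes\R$ and over $\widehat\cO_{Y,z}[1/t]$, for closed points $z\in D$.

The maximal ideals of $P\otimes\R$ are the archimedean places. The residue fields at maximal ideals of $\widehat\cO_{Y,z}[1/t]$ are non-archimedean local fields, and they define places. Conversely, a non-archimedean place extends to $\Spec\cO_v\to Y$, and the closed point goes to some $z\in D$ by unboundedness. Then $\cO_v$ is finite over $\widehat\cO_{Y,z}$. By density, $L_v$ is a residue field of $\widehat\cO_{Y,z}[1/t]$.
\end{proof}

\section{Computations on the locally compact side}\label{sectLC}

The first lemma is a variant of the cone description of $\lc$ in \cite[\S3]{Cl17}. Compare also the description of Tate objects in \cite{Ef24}.

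\begin{lemma}\label{lemArr}
Let $\Arr$ be the category of arrows $N\to C$ in $\lc$ with $N\in\Disc$ and $C\in\CG$. The sequence
\[
\Perf(\Z)\longrightarrow\Arr\xrightarrow{\ \cofib\ }\lc,
\]
whose first functor sends $\Lambda$ to $\mathrm{id}_\Lambda$, is a Verdier sequence.
\end{lemma}

\begin{proof}
Put $\nu=\mathrm{id}_\Z$. For $A=(N\to C)$ we have $\RHom(\nu,A)=N$ and $\RHom(A,\nu)=\RHom(C,\Z)$. The mapping complex from $A$ to $A'$ in $\Arr/\Perf(\Z)$ is the cofiber of
\[
\RHom(A,\nu)\otimes_\Z\RHom(\nu,A')\longrightarrow\RHom(A,A').
\]
It suffices to compare it with the mapping complex in $\lc$ for objects of the form $(N\to0)$ and $(0\to C)$. In three of the four cases the tensor product vanishes and the comparison is immediate. For $A=(0\to C)$ and $A'=(N\to0)$ we need
\[
\RHom(C,\Z)\otimes_\Z N\xrightarrow{\ \sim\ }\RHom(C,N).
\]
By Eq.~\ref{eqHom} this holds for $C=\prod_I\T$. It holds for $C=\Z$, and hence for $C=\R$. These objects generate $\CG$. So the quotient embeds fully faithfully in $\lc$, and its image contains generators.
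\end{proof}

\begin{proposition}\label{propLC}
There is a fiber sequence
\[
K(\md R)\xrightarrow{\ M\mapsto M_\infty\ }K(\sB_R)\longrightarrow K(\lc_R),
\]
natural for quotients of $R$. For a place $v$ of $R$, the composite $K(L_v)\to K(\sB_R)\to K(\lc_R)$ is induced by the locally compact module $L_v$.
\end{proposition}

\begin{proof}
(Step 1) For a $\Z$-linear stable category $\sE$, put $\sE(Y):=\sE\otimes_\Z\Perf(Y)$. As $Y$ is smooth and proper, this is $\Fun_\Z(\Perf(Y)^{op},\sE)$. For example, $\Disc(Y)$ consists of the bounded quasi-coherent complexes with countable cohomology. For a condensed complex $M$ on $Y$ we write
\[
M|_D:=M\otimes\cO_D,\qquad M^{\mathrm{tor}}:=\fib(M\to M[1/t]),\qquad\widehat M:=\lim\nolimits_jM\otimes\cO_{jD}.
\]
The category $\Disc(Y)$ is stable under $(-)^{\mathrm{tor}}$. Dually, $\Cpt(Y)$ is stable under completion.

Now $\Perf(P)$ is the quotient of $\Perf(Y)$ by the twists of $\cO_D$. Hence $\lc_P$ is the full subcategory of $\lc(Y)$ where $M|_D=0$. Let $\sM\subset\Arr(Y)$ be its preimage. It consists of the arrows $N\to C$ which are equivalences on $D$. Tensoring Lemma~\ref{lemArr} with $\Perf(Y)$ gives a $\Perf(Y)$-linear exact sequence of stable categories
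\begin{equation}\label{eqM}
\Perf(Y)\longrightarrow\sM\longrightarrow\lc_P.
\end{equation}
For $A=(N\to C)\in\sM$, the object $A|_D$ lies in the kernel $\Perf(Y)$. So $N|_D$ is perfect.

(Step 2) Write $C_c\to C\to V$ as in Eq.~\ref{eqCG}, now with $V\in\Perf(Y_\R)$. Let $\sM_0\subset\sM$ consist of the objects for which $N=N^{\mathrm{tor}}$ and $C_c=\widehat{C_c}$. For $A\in\sM$ put
\[
A^\flat:=\big(N^{\mathrm{tor}}\to\widehat C\times_{\widehat V}V\big).
\]
The fiber of $\widehat C\times_{\widehat V}V\to V$ is the compact object $\widehat{C_c}$. So $A^\flat\in\sM_0$, and $\flat$ is a retraction onto $\sM_0$. There are natural maps
\[
A\longleftarrow(N^{\mathrm{tor}}\to C)\longrightarrow A^\flat.
\]
The first has cofiber $(N[1/t]\to0)$, and the second has fiber $(0\to\fib(C_c\to\widehat{C_c}))$. These lie in the subcategories of $\sM$ given by discrete, resp.\ compact $P$-modules. Countable sums, resp.\ products, are Eilenberg swindles on these subcategories. By additivity, $\flat$ is an equivalence on non-connective $K$-theory. All functors used here, including the swindles, are $\Perf(Y)$-linear.

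(Step 3) We claim that $(N\to C)\mapsto(\widehat N,V)$ is an equivalence
\begin{equation}\label{eqM0}
\sM_0\simeq\Perf(\widehat Y)\times_{\Perf(\widehat Y_\R)}\Perf(Y_\R).
\end{equation}
For an object of $\sM_0$ we have $\widehat N=\widehat C$, and hence $C=\widehat N\times_{\widehat V}V$. So the object is determined by the map $N\to V$, which induces $N|_D\otimes\R\simeq V|_D$.

Conversely, take a torsion complex $N$ with $N|_D$ perfect, and a map $N\to V$ with this property. Then
\[
\fib(\widehat N\to\widehat V)=\lim\nolimits_j\,(N\otimes\cO_{jD})\otimes\T[-1]
\]
is compact and complete. Thus $N\to\widehat N\times_{\widehat V}V$ lies in $\sM_0$.

Finally, completion identifies the torsion complexes $N$ such that $N|_D$ is perfect with $\Perf(\widehat Y)$. This is the equivalence of torsion and complete modules, cf.\ \cite[Thm.~2.3]{Ef17}. Since $N$ is discrete, a map $N\to V$ is the same as a map to the underlying quasi-coherent complex of $V$. Since $N$ is torsion, this is the same as a map $\widehat N\to\widehat V$. This proves Eq.~\ref{eqM0}.

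By regularity and flatness, the right side of Eq.~\ref{eqM0} has a bounded $t$-structure with heart $\sA$. The composite $\Perf(Y)\to\sM\to\sM_0$ becomes $G\mapsto(\widehat G,G_\R)$.

(Step 4) Let $Z:=D\cup\Spec R$, a closed subset of $Y$. For a $\Perf(Y)$-linear category $\sE$, put $\sE_Z:=\sE\otimes_{\Perf(Y)}\Perf_Z(Y)$. This is the thick subcategory generated by tensor products with a Koszul complex for $Z$. Equivalently, it consists of the objects on which the equations of $Z$ act nilpotently. The operation $(-)_Z$ preserves exact sequences, because $\Perf(Y)$ is rigid \cite{HSS17}. It also preserves the argument of Step 2.

The categories $\Perf_Z(Y)$ and $(\sM_0)_Z$ have bounded $t$-structures with noetherian hearts $\Coh_Z(Y)$ and $\sA_Z$. So Eq.~\ref{eqM} shows that the non-connective $K$-theory of $(\lc_P)_Z$ is the connective spectrum
\[
\cofib\big(K(\Coh_Z(Y))\to K(\sA_Z)\big).
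\]
Divide both abelian categories by $\Coh_D(Y)$. The quotients are the objects of $\md P$, resp.\ $\sB$, which are killed by a power of $J$. By localization and d\'evissage, the cofiber is that of $K(\md R)\to K(\sB_R)$.

On the other hand, the heart of $(\lc_P)_Z$ consists of the objects in the heart of $\lc_P$ which are killed by a power of $J$. The theorem of the heart and d\'evissage give $K(\lc_R)\simeq K((\lc_P)_Z)$. All of this is compatible with enlarging $J$.

(Step 5) For archimedean $v$, the last claim follows from the functor $V\mapsto(0\to V)$ on $\Perf(L_v)$. For non-archimedean $v$, regard $U\in\Perf(\cO_v)$ as a compact object on $Y$ via $\Spec\cO_v\to Y$. Then $U^{\mathrm{tor}}$ is discrete, and $U\mapsto(U^{\mathrm{tor}}\to U)$ is a functor to $(\sM_0)_Z$. It sends torsion complexes into $\Perf_D(Y)$. Under Eq.~\ref{eqM0} it becomes $U\mapsto(U,0)$, and its cofiber is $U\otimes_{\cO_v}L_v$. Passing to the quotients by torsion complexes and by $\Perf_D(Y)$ proves the claim.
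\end{proof}

\section{Algebraization}\label{sectAlg}

For $E\in\sB$ put $\Gamma(E):=\Hom_\sB(P_\infty,E)$. Then $\Hom_\sB(M_\infty,E)=\Hom_P(M,\Gamma(E))$ for $M\in\md P$, and $\Gamma(\sHom(E',E))=\Hom_\sB(E',E)$.

\begin{lemma}\label{lemFinite}
Let $E\in\sB$ be pure of dimension $d\geq2$. Then $\Gamma(E)$ is a finitely generated $P$-module, and $\Gamma(E)_\infty\to E$ is injective.
\end{lemma}

\begin{proof}
Choose a model $E=(\cF,\cV)$ and put $\cF_0=\cF/t\cF$. Consider the graded module $M=\bigoplus_mM_m$ over $\Z[t,X_1,\dots,X_n]$, where $M_m=\Hom_\sA(\cO,E(m))$. Then $\Gamma(E)=M[1/t]_0$.

(Step 1) We show that $M_m=0$ for $m\ll0$. For this we may enlarge $E$ to $E^{\vee\vee}$. Then $\cF$ has depth $\geq2$ at the closed points of its support, so $\cF_0$ has no associated closed point. Let $\mathcal T\subset\cF_0$ be the $\Z$-torsion subsheaf. For each of the finitely many relevant primes $\ell$, the sheaf $\mathcal T[\ell]$ on $\mathbf P^{n-1}_{\FF_\ell}$ has no associated closed point. Hence $H^0(\mathcal T(m))=0$ for $m\ll0$. Also $H^0(\cV(m))=0$ for $m\ll0$, because $\cV$ is zero or pure of dimension $d-1\geq1$ on $Y_\R$.

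Suppose $0\neq s\in M_m$, with $m$ below both bounds. Its $\cV$-component vanishes. By Krull's intersection theorem, its $\cF$-component is $t^as'$ with $a\geq0$ and $s'$ non-zero modulo $t$. The reduction of $s'$ dies in $\cF_0\otimes\R$. So it is a non-zero section of $\mathcal T(m-a)$, a contradiction.

(Step 2) A section of $E(m)$ which vanishes in $\cF_0(m)$ also vanishes in $(\cV/t\cV)(m)$, so it is divisible by $t$. Hence, for some $m_0$,
\begin{equation}\label{eqModt}
M/tM\hookrightarrow\bigoplus_{m\geq m_0}H^0(\cF_0(m)).
\end{equation}
The right side is finitely generated. By the graded Nakayama lemma, so is $M$, and therefore $\Gamma(E)$.

(Step 3) Let $\widetilde M\in\Coh(Y)$ be the associated sheaf, and let $(\cF',\cV')$ be the kernel of $\widetilde M\to E$ in $\sA$. The image of this map is $t$-torsion-free, so $\cF'/t$ embeds in $\widetilde M/t$. The latter embeds in $\cF_0$ by Eq.~\ref{eqModt}. Thus $\cF'/t=0$ and $\cF'=0$.

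It follows that $\cV'$ is a finite length submodule of $\Gamma(E)\otimes\R$. If it were non-zero, $\Gamma(E)$ would have an associated prime $\mathfrak q$ of dimension one. This would give a non-zero map $(P/\mathfrak q)_\infty\to E$, contradicting purity.
\end{proof}

\begin{proposition}\label{propGeneric}
Let $d\geq2$.
\begin{enumerate}
\item Let $E$ be a simple object of $\sB^{(d)}$. Its annihilator in $P$ is a prime $\fp$ of dimension $d$, and $\Delta_E:=\End(E)$ is a finite-dimensional division algebra over $\kappa(\fp)$.
\item For each prime $\fp$ of dimension $d$, the object $(P/\fp)_\infty$ is simple in $\sB^{(d)}$, with endomorphism ring $\kappa(\fp)$.
\item If $d\geq3$, every simple object of $\sB^{(d)}$ is of the form $(P/\fp)_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Represent $E$ by a pure object of $\sB$. Then $\Delta_E$ is the filtered union of the groups
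\[
\Hom_\sB(E',E)=\Gamma(\sHom(E',E)),
\]
over the subobjects $E'\subset E$ with $\dim E/E'<d$. Each $\sHom(E',E)$ is pure of dimension $d$, and is isomorphic to $\sHom(E,E)$ in $\sB^{(d)}$.

As $\Delta_E$ is a division ring, $\fp=\ker(P\to\Delta_E)$ is prime. It kills $E$ already in $\sB$, so $\dim P/\fp\geq d$. Take $r$ elements of $\Delta_E$ which are linearly independent over $\kappa(\fp)$. They are defined on a common $E'$, so Lemma~\ref{lemFinite} gives an embedding
\begin{equation}\label{eqEmbed}
(P/\fp)_\infty^{\,r}\hookrightarrow\sHom(E',E).
\end{equation}
Thus $\dim P/\fp=d$, and $r$ is at most the length of $\sHom(E,E)$ in $\sB^{(d)}$.

(2) A non-zero quotient of $(P/\fp)_\infty$ in $\sB^{(d)}$ is represented by a surjection onto a pure object $E$ of dimension $d$. Let $P/I$ be the image of $P/\fp\to\Gamma(E)$. By Lemma~\ref{lemFinite}, $(P/I)_\infty\to E$ is an isomorphism. So $\dim P/I=d$ and $I=\fp$. This proves simplicity. Since $\sHom(E,E)=E$ has length one, the bound in (1) gives $\Delta_E=\kappa(\fp)$.

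(3) Let $E$ and $\fp$ be as in (1). Let $G=(\cF,\cV)$ be a model of $E^\vee$. Then $G^\vee$ is a pure representative of $E$ in $\sB^{(d)}$. It suffices to find a non-zero section of some $G^\vee(m)$. Indeed, such a section gives a non-zero map $(P/\fp)_\infty\to G^\vee$, which is an isomorphism in $\sB^{(d)}$ by (2).

Put $\cF_0=\cF/t\cF$, $Q_j=t^{-j}\cF/\cF$ and $Q=\colim_jQ_j$. The $Q_j$ are coherent on $Y$ and supported on $D$. There are exact sequences
\begin{equation}\label{eqQ}
0\to Q_{j-1}\to Q_j\to\cF_0(j)\to0.
\end{equation}
By Serre vanishing, $H^i(Q(-m))$ is a finitely generated abelian group for $i\geq1$. We have $R\sHom(\cF,\omega)\otimes\cO_{jD}=R\sHom(Q_j,\omega)[1]$. Apply Grothendieck duality for $Y\to\Spec\Z$ and pass to the limit over $j$. This gives
\[
\RHom_{\widehat Y}(\cF(-m),\omega)=\RHom_\Z\big(R\Gamma(Q(-m)),\Z\big)[1-n].
\]
Take cohomology in degree $c=n+1-d$. The sheaves $\sExt^i(\cF,\omega)$ vanish for $i<c$, so we obtain an exact sequence
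\begin{equation}\label{eqDuality}
0\to\Ext^1_\Z(H^{d-1}(Q(-m)),\Z)\to H^0(\widehat Y,\cF^\vee(m))\to\Hom(H^{d-2}(Q(-m)),\Z)\to0.
\end{equation}

\emph{Suppose that $\fp$ contains a prime number $\ell$.} Then $\cV=0$, and $\cF_0$ is a sheaf of dimension $e=d-1\geq2$ on $\mathbf P^{n-1}_{\FF_\ell}$. The long exact sequences of Eq.~\ref{eqQ} give
\[
h^e(Q(-m))\ \geq\ \sum_{j\geq1}\big(h^e(\cF_0(j-m))-h^{e-1}(\cF_0(j-m))\big).
\]
The sum is finite because $e-1\geq1$. By Serre duality, for $r\gg0$ the function $h^i(\cF_0(-r))$ is a polynomial in $r$ of degree $\leq i$, and of degree exactly $e$ for $i=e$. So the sum tends to infinity with $m$. The left term of Eq.~\ref{eqDuality} is therefore non-zero for $m\gg0$, which gives the required section.

\emph{Suppose that $\fp\cap\Z=0$.} By Eq.~\ref{eqEmbed}, $\cV$ is non-zero, of dimension $d-1$ on $Y_\R$. We have $Q\otimes\R=\cV[1/t]/\cV$. The complement of $D$ is affine and $d-2\geq1$, so
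\[
H^{d-2}(Q(-m))\otimes\R\cong H^{d-1}(Y_\R,\cV(-m))\cong H^0(Y_\R,\cV^\vee(m))^*.
\]
For $m\gg0$ this is non-zero. Hence Eq.~\ref{eqDuality} provides a non-zero section $s$ of $\cF^\vee(m)$.

The same duality computation over $\R$ identifies $H^0(\widehat Y_\R,\widehat{\cV^\vee}(m))$ with the dual of $H^{d-2}(Q(-m))\otimes\R$. So the restriction map
\[
H^0(Y_\R,\cV^\vee(m))\longrightarrow H^0(\widehat Y_\R,\widehat{\cV^\vee}(m))
\]
is a map between vector spaces of the same finite dimension. It is injective, since $\cV^\vee$ is pure of positive dimension. It is therefore bijective, and $s$ extends to a section of $G^\vee(m)$.
\end{proof}

\begin{example}
Part (3) fails for $d=2$. Let $P=\Z[x]$ and $\tau=1/x$. Glue $\Z[[\tau]]$ to $\cO_{\mathbf P^1_\R}$ by the unit $e^\tau\in\R[[\tau]]$. The result is invertible, so it is simple in $\sB^{(2)}$ with endomorphism ring $\Q(x)$. If it were isomorphic to $P_\infty$, then $e^\tau$ would be the product of an element of $\operatorname{Frac}\Z[[\tau]]$ and an element of $\R(\tau)$. All its coefficients would then lie in a finitely generated subring of $\R$, which is false.
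\end{example}

\section{The main fiber sequence}\label{sectFiber}

Let $\mathcal E(R)$ be the set of isomorphism classes of simple objects of $\sB_R^{(2)}$ which are not of the form $(R/\fp)_\infty$. Let $\sB_R^{\mathrm{gl}}\subset\sB_{R,\leq1}$ be the Serre subcategory generated by the places with $\dim v=1$. The functor $M\mapsto M_\infty$ sends $\md_{\leq1}R$ into $\sB_R^{\mathrm{gl}}$. This is the map which defines $W(R)$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
(Step 1) Filter $\md R\to\sB_R$ by dimension. For $d\geq3$, Prop.~\ref{propGeneric} shows that the functor on the $d$-th quotients is bijective on simple objects and preserves their endomorphism rings. So it is an equivalence on $K$-theory. By Prop.~\ref{propLC},
\begin{equation}\label{eqTwo}
K(\lc_R)\simeq\cofib\big(K(\md_{\leq2}R)\to K(\sB_{R,\leq2})\big).
\end{equation}
In dimension $\leq1$ the cofiber is $W(R)\oplus\bigoplus_{\dim v\geq2}K(L_v)$, by Lemma~\ref{lemPlaces}. In dimension two it is $\bigoplus_{E\in\mathcal E(R)}K(\Delta_E)$, by Prop.~\ref{propGeneric}. This is the fiber sequence. It is natural for quotients of $R$.

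(Step 2) Put $\sB':=\sB_{R,\leq2}/\sB_R^{\mathrm{gl}}$. There is a localization sequence
\begin{equation}\label{eqSplit}
\bigoplus_{\dim v\geq2}K(L_v)\longrightarrow K(\sB')\longrightarrow K(\sB_R^{(2)}).
\end{equation}
We split it by lifting each simple object $E$ of $\sB_R^{(2)}$ to $\sB'$, together with its $\Delta_E$-action.

Choose a pure representative $E$, killed by $\fp$. For $f\notin\fp$, the kernel and cokernel of $f$ on any subobject of $E$ are killed by $\fp+(f)$. This ideal has dimension $\leq1$, so they lie in $\sB_R^{\mathrm{gl}}$. Hence $\kappa(\fp)$ acts on every subobject of $E$ in $\sB'$.

Choose $E'\subset E$ with $\dim E/E'\leq1$ on which a $\kappa(\fp)$-basis of $\Delta_E$ is defined. We get a map
\[
\mu\colon\Delta_E\otimes_{\kappa(\fp)}E'\longrightarrow E
\]
in $\sB'$, which becomes $\Delta_E$-linear in $\sB_R^{(2)}$. For $\delta\in\Delta_E$, the subobject $\mu(\delta\ker\mu)$ of $E$ therefore has dimension $\leq1$. It vanishes by purity. So $\Delta_E$ acts on the image $\widetilde E$ of $\mu$, and $\widetilde E$ is the desired lift. For $E=(R/\fp)_\infty$ we take $\widetilde E=E$.

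The exact functors $(-)\otimes_{\Delta_E}\widetilde E$ give a section of Eq.~\ref{eqSplit}. Passing to its cofiber gives a retraction $K(\sB')\to\bigoplus_{\dim v\geq2}K(L_v)$. The functor $\md_{\leq2}R\to\sB'$ kills $\md_{\leq1}R$. On $K$-theory it factors through $\bigoplus_\fp K(\kappa(\fp))$, and hence through the section. By Eq.~\ref{eqTwo}, the retraction descends to $K(\lc_R)$, and it vanishes on $W(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The ideals $I$ with $\dim R/I\leq2$ form a filtered system. We have $W(R)=\colim_IW(R/I)$ and, by Prop.~\ref{propGeneric}(1), $\mathcal E(R)=\bigcup_I\mathcal E(R/I)$. A place $v$ of $R$ is a place of some $R/I$ exactly when $\dim v\leq2$. So the colimit of the fiber sequences for the rings $R/I$ is the fiber sequence for $R$, with the summands for $\dim v\geq3$ left out. By Prop.~\ref{propLC}, these summands map to $K(\lc_R)$ in the natural way.
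\end{proof}

\begin{remark}
Let $\mathfrak q$ run through the primes of dimension one, and $\mathfrak m$ through the maximal ideals of $R$. Localization gives
\[
\pi_1W(R)=\operatorname{coker}\Big(\bigoplus_{\mathfrak q}\kappa(\mathfrak q)^\times\longrightarrow\bigoplus_{\dim v=1}L_v^\times\oplus\bigoplus_{\mathfrak m}\Z\Big),
\]
since every affine curve has a place at infinity. This is Wiesend's id\`ele class group \cite{Wi07}.
\end{remark}

\begin{remark}\label{rmkCirc}
The kernel of $\lc_R\to\lc_R^\circ$ has a bounded $t$-structure whose heart consists of the $R\otimes\R$-modules of finite length. So its $K$-theory is $\bigoplus_vK(L_v)$, summed over the archimedean places. Hence, $K(1)$-locally, Theorem~\ref{thmA} also holds for $\lc^\circ$ if we omit the archimedean places. The retraction onto the non-archimedean summands in Theorem~\ref{thmB} likewise descends to $\lc^\circ_R$.
\end{remark}

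\section{Duality}\label{sectDual}

In this section all rings contain $\frac1p$. The functor $\pi_*(L_{K(1)}(-)/p)$ commutes with sums and filtered colimits of spectra. For any $K(1)$-local spectrum $X$, we have $\pi_a(I_{\Z_p}X/p)=\Hom(\pi_{-a}(X/p),\FF_p)$.

\subsection{The descent filtration}
For finitely generated rings, finitely generated fields and local fields, there is a convergent spectral sequence
\[
H^i(R,\Z/p(j))\Longrightarrow k_{2j-i}(R),
\]
see \cite{Th85}, \cite[Thm.~11.5]{TT90} and \cite[Thm.~7.14]{CM21}. It is natural and multiplicative. Write $\Fil^i$ for the induced filtration, so that $\Fil^i/\Fil^{i+1}$ is a subquotient of $H^i$. Every class of odd degree lies in $\Fil^1$. If $R$ is finitely generated, its \'etale cohomology is finite and bounded \cite{De77,Mi06}. So each $k_b(R)$ is finite.

\begin{lemma}\label{lemCd}
If $R$ is a local field, or is finitely generated of dimension $\leq2$, then $\Fil^4k_*(R)=0$.
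\end{lemma}

\begin{proof}
Local fields have $p$-cohomological dimension $\leq2$. In the second case let $f\colon\Spec R\to\Spec\Z[\frac1p]$ be the structure map. Gabber's affine Lefschetz theorem \cite[Exp.~XV]{ILO14} says that the support of $R^qf_*\Z/p(j)$ has dimension at most $2-q$. The $p$-cohomological dimension of $\Spec\Z[\frac1p]$ is two, as $p$ is odd \cite[Ch.~II]{Mi06}, and that of a closed point is one. By the Leray spectral sequence, $H^i(R,\Z/p(j))=0$ for $i\geq4$.
\end{proof}

\begin{definition}\label{defPairing}
Fix a $\Z[\frac1p]$-algebra $A$ and an integer $m$. A \emph{natural pairing} is a family of homomorphisms
\[
\alpha_R\colon k_a(\lc_R)\longrightarrow\Hom(k_{m-a}(R),\FF_p),
\]
for all $a\in\Z$ and all $A$-algebras $R$, such that
\[
\alpha_R(f_*x)(\xi)=\alpha_{R'}(x)(f^*\xi)\qquad\text{for all }f\colon R\to R'.
\]
Here $f_*$ is restriction of scalars. We also allow $\lc^\circ$ in place of $\lc$.
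\end{definition}

The recipe of \cite{Br23,Br25} is to multiply, restrict scalars to $A$, and apply a trace map. By the projection formula, this is a natural pairing for any choice of trace. For $\Z[\frac1p]$-algebras, the target of Clausen's Artin map is $I_{\Z_p}L_{K(1)}K(R)$ \cite[\S1]{Cl17}. So it gives a natural pairing with $m=0$.

\subsection{Proof of Theorem~\ref{thmC}}

\begin{lemma}\label{lemMany}
A finitely generated domain $R$ of dimension $\geq2$ has uncountably many non-archimedean places $v$ with $\varphi_v$ injective.
\end{lemma}

\begin{proof}
In characteristic zero, choose $x\in R$ transcendental over $\Q$, and put $L_0=\Q_\ell$ for some prime $\ell$. Send $x$ to a transcendental element $\beta\in L_0$ with $|\beta|>1$. In characteristic $\ell$, choose algebraically independent $x,y\in R$, and put $L_0=\FF_\ell((s))$. Send $x$ to $1/s$, and $y$ to an element $\beta\in L_0$ transcendental over $\FF_\ell(s)$.

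The field $L_0$ has infinite transcendence degree over any countable subfield. So in both cases the assignment extends to an embedding of $\operatorname{Frac}R$ into a finite extension of $L_0$. The closure of its image defines a place. An isomorphism between two such places is the identity on $L_0$, by continuity. Hence different $\beta$ give different places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) By Theorem~\ref{thmA} and Rmk.~\ref{rmkCirc}, the source of $\alpha_R$ is generated by elements $f_*x$. Here $f\colon R\to R'$ is either a quotient of dimension $\leq2$ or a map to a local field. For $\xi\in\Fil^4k_*(R)$, Lemma~\ref{lemCd} gives $f^*\xi=0$. Thus $\alpha_R(f_*x)(\xi)=0$.

It remains to exhibit non-zero classes. If $B$ is regular, multiplication by $[x]$ is an injection $k_*(B)\to k_{*+1}(B[x^{\pm1}])$, by the fundamental theorem of $K$-theory. The descent spectral sequence degenerates for $\FF_\ell$ and for $\Z[\frac1{p\ell}]$. So there are non-zero classes
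\[
a\in H^1(\FF_\ell,\Z/p)=k_{-1}(\FF_\ell),\qquad b\in H^2(\Z[\tfrac1{p\ell}],\mu_p)=\Fil^2k_0(\Z[\tfrac1{p\ell}]).
\]
For $b$, take a Brauer class of order $p$ ramified at $p$ and $\ell$. The products $a[x][y][z]$ and $b[x][y]$ are non-zero and lie in $\Fil^4$. For any $\sC$, the induced map from $k_*(\sC)$ to the dual of $k_*(R)$ factors through $\alpha_R$. So it is not surjective.

(2) Apply Lemma~\ref{lemMany} to a quotient domain of $R$ of dimension $\geq2$. We get uncountably many non-archimedean places with $\dim v\geq2$. By Theorem~\ref{thmB} and Rmk.~\ref{rmkCirc}, there is a map
\[
k_0(\sC)\longrightarrow\bigoplus_vk_0(L_v),
\]
where the sum runs over these places. It sends an object lying over $L_v$ to the unit $1\in k_0(L_v)$, which is non-zero. So $k_0(\sC)$ is uncountable. In contrast, all homotopy groups of $I_{\Z_p}L_{K(1)}K(R)/p$ are finite.
\end{proof}

\subsection{Fields}
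Let $\alpha$ now be Clausen's Artin map. Besides naturality, we use one part of the main theorem of \cite{Cl17}. For a local field $L$, the composite
\[
L^\times\to k_1(\lc_L)\to\Hom(k_{-1}(L),\FF_p)=\Hom(H^1(L,\Z/p),\FF_p)
\]
is the local reciprocity map.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Choose a subring $R_0\subset F$ with fraction field $F$ which is smooth over $\Z[\frac1p]$ or over $\FF_\ell$.

(Step 1) Let $d\geq3$. By Chebotarev's theorem \cite{Se65}, there is a closed point $z\in\Spec R_0$ with $\mu_p\subset\kappa(z)$. Choose regular parameters $\pi_1,\dots,\pi_d$ at $z$, and a local unit $u$ whose residue $\bar u$ is not a $p$-th power. Put
\[
\xi=[u][\pi_1]\cdots[\pi_d]\in k_{d+1}(F).
\]
Its iterated residue is $\pm[\bar u]\neq0$ in $k_1(\kappa(z))$, so $\xi\neq0$. But $\xi$ comes from $\Fil^{d+1}k_{d+1}(R)$ for a finitely generated subring $R\subset F$. By naturality and Theorem~\ref{thmC}(1), every functional in the image of $\alpha_F$ kills $\xi$. So $\alpha_F$ is not surjective.

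(Step 2) Let $d\geq2$. Write $F=\bigcup_jR_j$ with $R_{j+1}=R_j[1/f_j]$. The groups $G_j:=\Hom(H^1(R_j,\Z/p),\FF_p)$ are finite. Consider pairs $(L,a)$, where $L$ is a non-archimedean local field with an embedding $F\to L$, and $a\in L^\times$. By local reciprocity, such a pair defines compatible classes in all $G_j$. Call it \emph{$j$-integral} if $R_j\subset\cO_L$ and $a\in\cO_L^\times$.

We claim that the $j$-integral pairs generate $\ker(G_{j+1}\to G_j)$. Dually, let $\chi\in H^1(R_{j+1},\Z/p)$ be a class which does not come from $R_j$. We must find an embedding with $R_j\subset\cO_L$ such that $\chi|_L$ is ramified.

By purity, $\chi$ ramifies along some component of $\{f_j=0\}$. Choose a closed point $z$ on this component at which the reduced divisor $\{f_j=0\}$ is regular, with local equation $f$. Over the strict henselization at $z$, the class $\chi$ is a non-zero multiple of the Kummer class of $f$. The completed local ring at $z$ is $\cO[[u_1,\dots,u_{d-1}]]$, where $\cO$ is $\kappa(z)[[s]]$ or the Witt ring of $\kappa(z)$. Its continuous $\cO$-algebra maps to $\cO$ are parametrized by $\mathfrak m_\cO^{\times(d-1)}$. Those which send $f$ to a uniformizer form a non-empty open subset. Each non-zero element of the countable ring $R_j$ vanishes on a nowhere dense subset. By Baire's theorem, one of these maps is injective on $R_j$. It gives the required embedding, and the claim follows.

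(Step 3) Since $G_0$ is finite, Lemma~\ref{lemMany} provides a finite non-empty list of pairs $(L_v,a_v)$ whose classes add up to zero in $G_0$. We can take them at distinct places $v$ of $R_0$ with $\varphi_v$ injective, and with $a_v\notin L_v^{\times p}$. Call these the pairs of stage $0$. By Step 2, we can choose inductively a finite list of $j$-integral pairs, of stage $j+1$, such that all pairs of stage $\leq j+1$ add up to zero in $G_{j+1}$.

Let $M$ be the restricted product of the fields in all these pairs, with respect to their rings of integers. Each element of $F$ is integral in almost all factors, so $M$ is a locally compact $F$-module. The elements $a$ form an automorphism of $M$. Let $x\in K_1(\lc_F)$ be its class.

Restrict scalars to $R_j$. The part of $M$ of stage $>j$ has a compact open $R_j$-submodule which is stable under the automorphism and its inverse, with discrete quotient. It contributes zero, by the two Eilenberg swindles. So the image of $x$ in $K_1(\lc_{R_j})$ is the sum of the classes of the pairs of stage $\leq j$.

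For each of these pairs, the map $k_{-1}(R_j)\to k_{-1}(L)$ factors through $H^1(R_j,\Z/p)$. As the pairs add up to zero in $G_j$, the functional $\alpha_F(x)$ vanishes on $k_{-1}(R_j)$. This holds for every $j$, so $\alpha_F(x)=0$.

On the other hand, the retraction of Theorem~\ref{thmB} for $R_0$ sends $x$ to the non-zero element
\[
(a_v)_v\in\bigoplus_vL_v^\times/p\ \subset\ \bigoplus_vk_1(L_v).
\]
Hence $x\neq0$ in $k_1(\lc_F)$.
\end{proof}

\begin{thebibliography}{AGH19}

\bibitem[AGH19]{AGH19} B.~Antieau, D.~Gepner, and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. \textbf{216} (2019), 241--300.

\bibitem[Ba15]{Ba15} C.~Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. \textbf{151} (2015), 2160--2186.

\bibitem[BC22]{BC22} J.-B.~Bost and F.~Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv preprint (2022).

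\bibitem[BM20]{BM20} A.~Blumberg and M.~Mandell, \emph{$K$-theoretic Tate--Poitou duality and the fiber of the cyclotomic trace}, Invent. Math. \textbf{221} (2020), 397--419.

\bibitem[Br23]{Br23} O.~Braunling, \emph{Local compactness as the $K(1)$-local dual of finite generation}, arXiv preprint (2023).

\bibitem[Br25]{Br25} O.~Braunling, \emph{$K$-theoretic Poitou--Tate duality in higher dimensions: proper case}, arXiv:2504.14153.

\bibitem[Cl17]{Cl17} D.~Clausen, \emph{A $K$-theoretic approach to Artin maps}, arXiv:1703.07842.

\bibitem[CM21]{CM21} D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem[CS19]{CS19} D.~Clausen and P.~Scholze, \emph{Lectures on condensed mathematics}, 2019.

\bibitem[De77]{De77} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

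\bibitem[DV81]{DV81} R.~Douglas and D.~Voiculescu, \emph{On the smoothness of sphere extensions}, J. Operator Theory \textbf{6} (1981), 103--111.

\bibitem[Ef17]{Ef17} A.~Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

\bibitem[Ef24]{Ef24} A.~Efimov, \emph{$K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[Ef25]{Ef25} A.~Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.

\bibitem[HH75]{HH75} J.~W.~Helton and R.~Howe, \emph{Traces of commutators of integral operators}, Acta Math. \textbf{135} (1975), 271--305.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[HM68]{HM68} H.~Hironaka and H.~Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan \textbf{20} (1968), 52--82.

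\bibitem[HS07]{HS07} N.~Hoffmann and M.~Spitzweck, \emph{Homological algebra with locally compact abelian groups}, Adv. Math. \textbf{212} (2007), 504--524.

\bibitem[HSS17]{HSS17} M.~Hoyois, S.~Scherotzke, and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. \textbf{309} (2017), 97--154.

\bibitem[ILO14]{ILO14} L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[Mi06]{Mi06} J.~Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem[Qu73]{Qu73} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Ra75]{Ra75} Mich\`ele Raynaud, \emph{Th\'eor\`emes de Lefschetz en cohomologie coh\'erente et en cohomologie \'etale}, M\'em. Soc. Math. France \textbf{41} (1975).

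\bibitem[Se65]{Se65} J.-P.~Serre, \emph{Zeta and $L$ functions}, Arithmetical Algebraic Geometry, Harper \& Row, 1965, 82--92.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Th85]{Th85} R.~Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 437--552.

\bibitem[TT90]{TT90} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\bibitem[Wi07]{Wi07} G.~Wiesend, \emph{Class field theory for arithmetic schemes}, Math. Z. \textbf{256} (2007), 717--729.

\end{thebibliography}
\end{document}
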